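\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Br}{Bar}

\begin{document}

\title{Koszul and non-Koszul algebras associated to graphs and complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~Gelfand, S.~Gelfand, and Retakh attached a quadratic algebra to every
simplicial complex on $n$ vertices. Piontkovski conjectured that it is always
Koszul of global dimension $n$. We prove that it is always a domain of global
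dimension $n$, but that it need not be Koszul. For graphs without $K_5$ we give
a necessary and sufficient topological condition for Koszulity. In
characteristic zero, the algebra of the complete graph $K_n$ is Koszul exactly
when $n\le 8$.
\end{abstract}

\maketitle

\section{Introduction}

A generic polynomial of degree $n$ over a division algebra has many
factorizations into linear factors. The relations among these factors define
the algebra of pseudo-roots $Q_n$ of Gelfand, Retakh, and Wilson~\cite{grw}. It
has a generator $u_S$ for each nonempty subset $S$ of $[n]=\{1,\dots,n\}$, and
it is Koszul of global dimension $n$~\cite{sw,pi1}. Given a simplicial complex
$\Gamma$ with vertex set $[n]$, one obtains a quotient $Q(\Gamma)$ by setting
$u_S=0$ for $S\notin\Gamma$~\cite{ggr}. Retakh asked which of these quotients
are Koszul. Piontkovski~\cite{pi2}, who records the question, conjectured that
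all of them are Koszul of global dimension $n$.

Nacin confirmed this for paths, stars and the triangle~\cite{n1,n2,n3}. The
strongest earlier result known to us is the main theorem of~\cite{pi2}: if
$\Gamma$ is a graph whose triangles are pairwise vertex-disjoint, then
$Q(\Gamma)$ is a Koszul domain of global dimension $n$. Later work related
Koszulity to topology for the splitting algebras of cell complexes and
posets~\cite{rsw,cps,ks}, which are a different generalization of $Q_n$.

In this paper we decide both halves of the conjecture. First, two of the three
conclusions of Piontkovski's theorem need no hypothesis.

\begin{theorem}[Theorem~\ref{main}]
For every simplicial complex $\Gamma$ with $n$ vertices and every ground field,
$Q(\Gamma)$ is a domain of global dimension $n$. It is a filtered deformation
of an explicit enveloping algebra with the same graded Betti numbers.
\end{theorem}

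The third conclusion fails in general, even for graphs. We regard graphs as
complexes of dimension at most one. In statements about graphs that contain
$K_4$, the characteristic is assumed to be different from $2$.

\begin{theorem}[Corollary~\ref{octa} and Theorem~\ref{complete}]
The algebra $Q(\Gamma)$ is Koszul for all complexes with at most five vertices,
but not for the graph $K_{2,2,2}$ of the octahedron. In characteristic $0$, the
algebra $Q(K_n)$ is Koszul if and only if $n\le8$. In characteristic $3$, the
algebra $Q(K_7)$ is not Koszul.
\end{theorem}

So the answer to Retakh's question depends on the field. For graphs without
$K_5$ we answer it in topological terms. Let $X_U$ be the clique complex of the
subgraph induced on $U\subset[n]$. Let $D_p(U)$ be the space of unordered
$p$-tuples of points lying in pairwise disjoint closed simplices of $X_U$.

\begin{theorem}[Theorem~\ref{criterion}]
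Let $\Gamma$ be a graph without $K_5$. Then $Q(\Gamma)$ is Koszul over the
field $k$ if and only if $H_d(D_p(U);k)=0$ for all $U$ and all $d>p$.
\end{theorem}

We also express the Betti numbers of these algebras topologically and compute
their Hilbert series. From the criterion we obtain a combinatorial sufficient
condition.

\begin{theorem}[Theorem~\ref{rare}]
Let $\Gamma$ be a graph without $K_5$ whose maximal cliques can be ordered so
that each has at most one edge belonging to earlier ones. Then $Q(\Gamma)$ is
Koszul.
\end{theorem}

The hypothesis of~\cite{pi2} forbids two subgraphs: two triangles with a common
edge, and two triangles with just a common vertex. It follows that forbidding
either one is enough. All outerplanar and series-parallel graphs are covered as
well.

For an arbitrary complex we reduce Koszulity to a finite computation
(Corollary~\ref{finite}). We do not have a topological form of this test for
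graphs of clique number $5,\dots,8$ or for complexes of higher dimension.

\section{Background}

\subsection{Quadratic algebras corresponding to complexes}

Fix a field $k$ and a simplicial complex $\Gamma$ with vertex set $[n]$. Let
$V$ have a basis $u_S$ indexed by the nonempty faces of $\Gamma$, and put
$u_S=0$ for nonfaces. Set $z_{A,i}=\sum_{D\subset A}u_{D\cup i}$. The algebra
$Q=Q(\Gamma)$ of~\cite{ggr} is the quotient of $T(V)$ by the elements
$$
z_{A\cup j,i}\,z_{A,j}-z_{A\cup i,j}\,z_{A,i},\qquad i\ne j,\quad i,j\notin A .
$$
For disjoint sets $S,T$, let $c_{ij}(S,T)$ be $1$ if $i\in S$ and $j\in T$, be
$-1$ if $j\in S$ and $i\in T$, and be $0$ otherwise. Collect the words
according to the union of their two indices. The element above becomes the sum,
over $\{i,j\}\subset U\subset A\cup\{i,j\}$, of
$$
r_{U,i,j}=\sum_{S\sqcup T=U}c_{ij}(S,T)\sum_{D\subset T}u_{S\cup D}\,u_T .
$$
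By M\"obius inversion, the $r_{U,i,j}$ are also defining relations of $Q$.

We give $u_S$ \emph{degree} $1$, \emph{weight} $|S|$, \emph{excess} $|S|-1$,
and \emph{multidegree} $\mathbf 1_S\in\mathbb N^n$. Multidegrees in $\{0,1\}^n$
are called \emph{squarefree} and are identified with subsets of $[n]$. The part
of lowest weight in $r_{U,i,j}$ is
$$
s_{U,i,j}=\sum_{S\sqcup T=U}c_{ij}(S,T)\,u_Su_T
=\sum_{S\sqcup T=U,\ i\in S,\ j\in T}[u_S,u_T].
$$
Let $B=B(\Gamma)$ be the algebra with the relations $s_{U,i,j}$. It carries all
four gradings, and it is the enveloping algebra of the Lie algebra $\g$ with the
same presentation. For graphs, $B$ and the idea of comparing it with $Q$ are due
to Piontkovski~\cite{pi2}. For a simplex, the $s_{U,i,j}$ have the form of the
commutativity relations of Losev and Manin~\cite{lm}; see also~\cite{dst}.

If $\Gamma$ is a graph, the relations of $\g$ read, for distinct $a,b,c,d$,
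\begin{equation}\label{graphrel}
[u_a,u_b]=0,\qquad [u_a,u_{bc}]=[u_b,u_{ac}],\qquad [u_{ab},u_{cd}]=0 .
\end{equation}
More precisely, for $U=\{a,b,c,d\}$ the relations are
$[u_{ac},u_{bd}]\pm[u_{ad},u_{bc}]=0$ and their permutations. They are
equivalent to the last relations in~\eqref{graphrel} if
$\operatorname{char}k\ne2$ or if $U$ is not a clique. This is the reason for
our convention on graphs containing $K_4$.

\subsection{Koszulity and the bar construction}

For a connected graded algebra $A$, write $\Tor^A_{i,j}$ for the component of
degree $j$ in $\Tor_i^A(k,k)$. Koszulity means that $\Tor^A_{i,j}=0$ for
$i\ne j$. If $A$ is quadratic, this can fail only for $3\le i<j$. The global
dimension of $A$ is the supremum of the $i$ with $\Tor_i^A(k,k)\ne0$, and its
Hilbert series satisfies $A(z)^{-1}=\sum(-1)^i\dim\Tor_{i,j}^A\,z^j$.
See~\cite{pp}.

We denote the bar and cobar constructions by $\Br$ and $\Omega$. The natural
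maps $\Omega\Br A\to A$ and $C\to\Br\Omega C$ are quasi-isomorphisms for
augmented dg algebras $A$ and conilpotent dg coalgebras
$C$~\cite[Ch.~2]{lv}. Our dg algebras and coalgebras are connected with respect
to the degree. Hence both functors preserve quasi-isomorphisms between them:
the filtration by the number of tensor factors is finite in each degree.

The space $\Tor^B(k,k)$ is also the homology of the Chevalley--Eilenberg
complex $\Lambda\g$. Let $\Lambda(U,p)$ be its component of multidegree $U$ and
excess $p$. It has degree $|U|-p$ and depends only on the subcomplex of
$\Gamma$ induced on $U$. We write $\g_p$ for the part of $\g$ of excess $p$,
and $\g_{p,U}$ for its component of multidegree $U$. Thus $\g_0$ is abelian,
with enveloping algebra $P=k[u_1,\dots,u_n]$.

\section{The associated graded algebra of $Q(\Gamma)$}

In this section $\Gamma$ and $k$ are arbitrary. We start with an analogue of
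Backelin's theorem on Poincar\'e series of monomial rings; see~\cite{ba,be}.

\begin{prop}\label{sqfree}
The space $\Tor^B(k,k)$ is concentrated in squarefree multidegrees.
\end{prop}

\begin{proof}
Fix a vertex, and grade $B=\bigoplus B^{(t)}$ by the corresponding coordinate
of the multidegree. All generators and relations have $t\le1$. Hence $B$ is the
tensor algebra of the bimodule $M=B^{(1)}$ over $B'=B^{(0)}$, and
$B=B'\oplus(M\otimes_{B'}B)$. With $N=k\otimes_{B'}M$, we get an exact sequence
of right $B$-modules
$$
0\to N\otimes_{B'}B\to k\otimes_{B'}B\to k\to0 .
$$
The algebra $B'$ is the enveloping algebra of a Lie subalgebra of $\g$, so $B$
is free over it by the Poincar\'e--Birkhoff--Witt theorem. Therefore
$\Tor^B(-,k)$ takes the first two modules to $\Tor^{B'}(N,k)$ and
$\Tor^{B'}(k,k)$. These lie in $t=1$ and $t=0$ respectively.
\end{proof}

Let $C=\bigoplus_{U\subset[n]}C_U$ be the sum of the squarefree components of
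$\Br B$. It is a finite-dimensional dg subcoalgebra, with differential $d$ and
coproduct $\Delta$. By Proposition~\ref{sqfree}, the maps $C\to\Br B$ and
$\Omega C\to B$ are quasi-isomorphisms. We shall obtain a resolution of $Q$ by
changing $\Delta$ and keeping $d$.

For $l\in[n]$, let $\partial_l$ be the derivation of $T(V)$ that sends $u_S$ to
$u_{S\cup l}$ if $l\notin S$, and to $0$ otherwise. The formula is also valid
for nonfaces $S$, since their supersets are nonfaces. These derivations
commute, and
$$
\partial_l\,s_{U,i,j}=s_{U\cup l,i,j}\qquad(l\notin U).
$$
So for $l\notin U$ we get maps $\partial_l\colon B_U\to B_{U\cup l}$ and, by the
Leibniz rule, $\partial_l\colon C_U\to C_{U\cup l}$. The latter preserve the
degree, commute with $d$, and satisfy
$\Delta\partial_l=(\partial_l\otimes1+1\otimes\partial_l)\Delta$. Put
$\partial_D=\prod_{l\in D}\partial_l$. Write $\Delta x=\sum x'\otimes x''$ with
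multihomogeneous factors, $x''\in C_{W(x'')}$, and define
$$
\widetilde\Delta x=\sum\ \sum_{D\subset W(x'')}\partial_Dx'\otimes x''.
$$

\begin{lemma}
$\widetilde C=(C,d,\widetilde\Delta)$ is a dg coalgebra.
\end{lemma}

\begin{proof}
Let $E=\bigoplus E_U$ be the dg algebra dual to $C$. For $l\notin U$, define
$\rho_l$ to be the identity on $E_U$ and the transpose of $\partial_l$ on
$E_{U\cup l}$. The $\rho_l$ are commuting idempotent chain maps. Moreover
$\rho_l(ab)=\rho_l(a)\rho_l(b)$ whenever $a$ and $b$ have disjoint
multidegrees. Put $\rho_W=\prod_{l\in W}\rho_l$. The transpose of
$\widetilde\Delta$ is the product
$$
a*b=\rho_W(a)\,b\in E_{U\cup W}\qquad(a\in E_U,\ b\in E_W).
$$
It is unital and satisfies the Leibniz rule. The elements $\rho_W(a)$ and $b$
have disjoint multidegrees, so for $c\in E_Y$ we have
\[
(a*b)*c=\rho_Y\bigl(\rho_W(a)b\bigr)c=\rho_{W\cup Y}(a)\,\rho_Y(b)\,c=a*(b*c).
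\qedhere
\]
\end{proof}

Filter $Q$ by the spans of the words of weight at least $w$, for $w\ge0$.

\begin{theorem}\label{main}
We have $\gr Q\cong B$ and $\Tor^Q_{i,j}\cong\Tor^B_{i,j}$ for all $i,j$. Both
$Q$ and $B$ are domains of global dimension $n$, and $Q(z)^{-1}$ is a
polynomial of degree $n$.
\end{theorem}

\begin{proof}
The dg algebras $\Omega\widetilde C$ and $\Omega C$ have the same underlying
algebra, which is finite-dimensional in each degree. The difference of their
differentials comes from the terms with $D\ne\varnothing$, so it raises the
weight. The spectral sequence of the weight filtration on $\Omega\widetilde C$
thus starts from $H(\Omega C)=B$, which lies in homological degree $0$. Hence
$\Omega\widetilde C$ is a resolution of $Q'=H_0(\Omega\widetilde C)$, and
$\gr Q'\cong B$. In particular, $Q'$ is generated by the classes of the
elements $[u_S]\in C$.

The element $\sum_{S\sqcup T=U}c_{ij}(S,T)[u_S|u_T]$ of $C_U$ is killed by $d$,
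because $s_{U,i,j}=0$ in $B$. By the definition of $\widetilde\Delta$, its
differential in $\Omega\widetilde C$ is $\pm r_{U,i,j}$, written in the
generators $[u_S]$. So there is a surjection $Q\to Q'$. There is also a
surjection $B\to\gr Q$, since $s_{U,i,j}$ is the lowest part of $r_{U,i,j}$. In
each degree $j$ we get
$$
\dim B_j\ge\dim Q_j\ge\dim Q'_j=\dim B_j ,
$$
so both surjections are isomorphisms.

Now $\widetilde C\to\Br\Omega\widetilde C\to\Br Q$ are quasi-isomorphisms. As
$\widetilde C$ and $C$ are the same complex, $\Tor^Q_{i,j}\cong\Tor^B_{i,j}$.

The enveloping algebra $B$ is a domain and the filtration on $Q$ is separated,
so $Q$ is a domain. By Proposition~\ref{sqfree}, $\Tor^B(k,k)$ is the sum of
the homologies of the complexes $\Lambda(U,p)$. These have degree $|U|-p\le n$,
with equality only for $\Lambda([n],0)=\Lambda^n\g_0$. Hence $\Tor^B_{i,j}=0$
unless $i\le j\le n$, and the only nonzero space with $j=n$ is
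$\Tor^B_{n,n}=k$. This proves the remaining assertions.
\end{proof}

Since $\Lambda(U,0)$ contributes only to the diagonal $i=j$, we obtain

\begin{cor}\label{finite}
The following conditions are equivalent:

(i) $Q(\Gamma)$ is Koszul;

(ii) $B(\Gamma)$ is Koszul;

(iii) $H_i(\Lambda(U,p))=0$ for all $U\subset[n]$, $p\ge1$ and $3\le i<|U|-p$.

\noindent In particular, Koszulity is decided in degrees at most $n-1$, and it
passes to induced subcomplexes.
\end{cor}

\section{Cliques and configuration spaces}

By a \emph{clique} of a complex we mean a clique of its $1$-skeleton. The
cliques contained in $U$ form the complex $X_U$.

\begin{lemma}\label{cliques}
(a) For any complex, $\g_{1,\sigma}$ is one-dimensional if $\sigma$ is a clique
with $|\sigma|\ge2$, and is zero otherwise. These spaces are spanned by
elements $v_\sigma$, $|\sigma|\ge2$, such that $v_{ab}=u_{ab}$ and
$[u_i,v_\sigma]=v_{\sigma\cup i}$ for $i\notin\sigma$.

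(b) If $\Gamma$ is a graph without $K_5$, then $\g_{p,U}=0$ for all $p\ge2$ and
$U\subset[n]$.
\end{lemma}

\begin{proof}
(a) The first two relations in~\eqref{graphrel} hold for every complex. The
space $\g_{1,\sigma}$ is spanned by the elements
$\ad u_{i_1}\cdots\ad u_{i_{m-2}}(u_{i_{m-1}i_m})$, where $i_1,\dots,i_m$ is
an ordering of $\sigma$. By these relations, all orderings give the same
element $v_\sigma$. It vanishes if $\sigma$ contains a nonedge.

Conversely, take a vector space with a formal basis $v'_\sigma$ indexed by the
cliques of size at least $2$. Let $u_i$ send $v'_\sigma$ to $v'_{\sigma\cup i}$
if $\sigma\cup i$ is a larger clique, and to $0$ otherwise. This is a
$\g_0$-module. In its semidirect product with $\g_0$, all the relations
$s_{U,i,j}$ are satisfied by $u_{ab}=v'_{ab}$ and $u_S=0$ for $|S|\ge3$. So
$v_\sigma\ne0$ for every such clique.

(b) The ideal $\bigoplus_{p\ge1}\g_p$ is generated by $\g_1$ as a Lie algebra.
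So it suffices to show that $f(\sigma)=[v_\sigma,v_{U\setminus\sigma}]$
vanishes for $2\le|\sigma|\le|U|-2$. For $|U|=4$ this is a defining relation.
Let $|U|\ge5$. By induction on $|U|$,
$$
f(\sigma\cup i)+f(\sigma)
=\bigl[u_i,[v_\sigma,v_{U\setminus(\sigma\cup i)}]\bigr]=0
$$
for $2\le|\sigma|\le|U|-3$ and $i\in U\setminus\sigma$. Thus all values of $f$
agree up to sign. One of them is zero, because $U$ contains a nonedge.
\end{proof}

The space $D_p(U)$ has a cell $\sigma_1\times\dots\times\sigma_p$ for each
unordered collection of $p$ disjoint nonempty cliques in $U$. It is the
quotient of the $p$-fold deleted product of $X_U$ by the free action of $S_p$.
For one-dimensional $X_U$ these are the discretized configuration spaces of
Abrams~\cite{ab}. Let $D'_p(U)$ be the union of the cells in which some
$\sigma_a$ is a single vertex. We take $D_0(U)$ to be a point and $D_0'(U)$ to
be empty. All homology has coefficients in $k$, and we put
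$$
\beta_d(p,U)=\dim H_d(D_p(U),D'_p(U)).
$$
This number is zero unless $p\le d\le|U|-p$. For $p=1$, the next lemma is a
variant of Hochster's formula for Stanley--Reisner rings.

\begin{lemma}\label{cells}
$\dim\Tor_t^P(\Lambda^p\g_1,k)_U=\beta_{|U|-p-t}(p,U)$.
\end{lemma}

\begin{proof}
We use the Koszul complex $\Lambda\g_0\otimes\Lambda^p\g_1$. In multidegree $U$
it has a basis of elements
$$
y=u_{i_1}\wedge\dots\wedge u_{i_t}\otimes
v_{\sigma_1}\wedge\dots\wedge v_{\sigma_p},
$$
one for each cell outside $D'_p(U)$. Here $i_1,\dots,i_t$ are the vertices of
$U$ not covered by the cliques, and the cell has dimension $|U|-p-t$. The
differential of $y$ is $\sum_{a,b}(-1)^{a-1}y_{ab}$, where $y_{ab}$ is obtained
by removing $u_{i_a}$ and adding $i_a$ to $\sigma_b$. The nonzero $y_{ab}$
correspond to the cells which have the cell of $y$ as a facet.

To compare signs, let $\xi_i$ be the coordinates on $\mathbb R^U$, and put
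$\xi_S=\sum_{i\in S}\xi_i$. Realize the cell of $y$ in the nonnegative orthant
by the equations $\xi_{i_a}=0$, $\xi_{\sigma_b}=1$. Orient it by means of a
fixed orientation of $\mathbb R^U$ and the conormal form
$$
\omega(y)=\xi_{i_1}\wedge\dots\wedge\xi_{i_t}\wedge
\xi_{\sigma_1}\wedge\dots\wedge\xi_{\sigma_p}.
$$
The cell of $y$ is the facet $\xi_{i_a}=0$ of the cell of $y_{ab}$, and
$\omega(y)=(-1)^{a-1}\xi_{i_a}\wedge\omega(y_{ab})$. So the incidence number is
$(-1)^{a-1}$, up to a sign that depends only on $t$. Our complex is therefore
isomorphic to the cochain complex of the pair $(D_p(U),D'_p(U))$.
\end{proof}

\begin{cor}\label{octa}
Let $\Gamma$ be any complex and $k$ any field. If $H_d(X_U)\ne0$ for some $U$
and some $d\ge2$, then $\Tor^Q_{|U|-d,|U|-1}\ne0$, so $Q(\Gamma)$ is not
Koszul. For example, $\Tor^Q_{4,5}\ne0$ for the graph $K_{2,2,2}$. If $n\le5$,
then $Q(\Gamma)$ is Koszul.
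\end{cor}

\begin{proof}
We have $\Lambda(U,1)=(\Lambda\g_0\otimes\g_1)_U$. By Lemma~\ref{cells},
$$
\dim H_{|U|-d}(\Lambda(U,1))=\beta_d(1,U)=\dim H_d(X_U)\qquad(d\ge2).
$$
With Theorem~\ref{main} this gives the first claim. The clique complex of
$K_{2,2,2}$ is a $2$-sphere.

For $n\le5$, Corollary~\ref{finite} leaves only $|U|=5$, $p=1$, $i=3$. So we
need $H_2(X_U)=0$ for $|U|\le5$. If $X_U$ is not a cone, the link of a vertex
$a$ is a clique complex on at most three vertices, and its $H_1$ vanishes. Then
$H_2(X_{U\setminus a})\to H_2(X_U)$ is onto, and we conclude by induction.
\end{proof}

\begin{theorem}\label{criterion}
Let $\Gamma$ be a graph without $K_5$. Then
$$
\dim\Tor^Q_{i,j}=\sum_{U\subset[n],\ |U|\ge j}\beta_{|U|-i}(|U|-j,\,U),
$$
and the following conditions are equivalent:

(i) $Q(\Gamma)$ is Koszul;

(ii) $\beta_d(p,U)=0$ for all $U$ and all $d>p$;

(iii) $H_d(D_p(U))=0$ for all $U$ and all $d>p$.
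\end{theorem}

\begin{proof}
By Lemma~\ref{cliques}(b), $\Lambda(U,p)$ is the Koszul complex
$(\Lambda\g_0\otimes\Lambda^p\g_1)_U$ shifted by $p$. The formula now follows
from Proposition~\ref{sqfree}, Theorem~\ref{main} and Lemma~\ref{cells}. It
shows that (i) and (ii) are equivalent.

Filter the chain complex of $D'_p(U)$ by the number $s\ge1$ of one-vertex
cliques. The quotients are
\begin{equation}\label{strata}
\bigoplus_{W\subset U,\ |W|=s}
C_*\bigl(D_{p-s}(U\setminus W),\,D'_{p-s}(U\setminus W)\bigr).
\end{equation}
If (ii) holds for all smaller values of $p$, then $H_d(D'_p(U))=0$ for
$d\ge p$. Hence $\beta_d(p,U)=\dim H_d(D_p(U))$ for $d>p$. By induction on $p$,
(ii) and (iii) are equivalent.
\end{proof}

Taking the Euler characteristics of the complexes $\Lambda(U,p)$, we get

\begin{cor}
For every graph without $K_5$, whether or not $Q(\Gamma)$ is Koszul,
$$
Q(\Gamma)(z)^{-1}=\sum_\pi(1-z)^{\,n-\sum_{\sigma\in\pi}|\sigma|}
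\prod_{\sigma\in\pi}\bigl(-z^{|\sigma|-1}\bigr),
$$
where $\pi$ runs over all sets of pairwise disjoint cliques of size at
least $2$.
\end{cor}

\section{Graphs whose cliques share few edges}

Call a finite family $\F$ of sets \emph{admissible of rank $r$} in the following
cases:
\begin{itemize}
\item[(0)] all members of $\F$, if there are any, have $r$ elements;
\item[(1)] $r=1$ and $\F=\{\{a\},\{b\},\{a,b\}\}$;
\item[(2)] $r=2$ and $\F$ consists of the subsets of size at least $2$ in a set
of size $3$ or $4$, with at most one pair omitted.
\end{itemize}
Discarding all members that meet a given set preserves admissibility.

Let $\F_1,\dots,\F_p$ be admissible of ranks $r_1,\dots,r_p$. By a
\emph{packing complex} we mean a chain complex of the following kind. Its basis
consists of the tuples $(\sigma_1,\dots,\sigma_p)$ of pairwise disjoint sets
$\sigma_a\in\F_a$, placed in dimension $\sum(|\sigma_a|-r_a)$. One tuple has a
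nonzero coefficient in the boundary of another exactly when it is obtained from
it by deleting one element.

\begin{lemma}\label{packing}
A packing complex has no homology in positive dimensions.
\end{lemma}

\begin{proof}
Let $A_a$ be the union of the members of $\F_a$. We use induction on
$p+\sum|A_a|$. If some $\F_a$ is of type (0), the complex is a direct sum, over
$\sigma_a$, of packing complexes with $p-1$ families. So assume that no family
is of type (0). Then $|A_a|\le2r_a$ for all $a$.

If every element of $\bigcup A_a$ lies in at least two of the sets $A_a$, then
$|\bigcup A_a|\le\sum r_a$. In this case all tuples have dimension $0$.

Otherwise, we may suppose that some $x$ lies in $A_1$ only. Divide $\F_1$ into
groups, in the following order. First come the members of size $r_1$ that
contain $x$, each in its own group. There is one exception: if $\F_1$ omits a
pair $\{a,b\}$ not containing $x$, then $\{x,a\}$, $\{x,b\}$ and $\{x,a,b\}$
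form a single group. Next come the groups $\{\sigma,\sigma\cup x\}$ with
$x\notin\sigma\in\F_1$, in order of increasing size.

Deleting an element never leads to a later group. So the complex is filtered by
the group of $\sigma_1$. A group with one member gives a packing complex with
$p-1$ families. The exceptional group gives, after erasing $x$, a packing
complex whose first family is of type (1). The induction hypothesis applies to
both. A group $\{\sigma,\sigma\cup x\}$ gives the cone of an isomorphism,
because $x$ occurs in no other family. Such a quotient is acyclic.
\end{proof}

\begin{theorem}\label{rare}
Let $\Gamma$ be a graph without $K_5$. Suppose that its maximal cliques can be
listed as $M_1,\dots,M_m$ so that, for each $a$, at most one edge of $M_a$ lies
in any of $M_1,\dots,M_{a-1}$. Then $Q(\Gamma)$ is a Koszul domain of global
dimension $n$.
\end{theorem}

\begin{proof}
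We check condition (ii) of Theorem~\ref{criterion}. Label each clique $\sigma$
of size at least $2$ by the least $a$ with $\sigma\subset M_a$. By hypothesis,
the cliques in $U$ with a given label form an admissible family of rank $2$.

Deleting a vertex does not increase the label. So the chain complex of
$(D_p(U),D'_p(U))$ is filtered by the sum of the labels, and the associated
graded complex splits according to the multiset of labels. A label can be
repeated only on two disjoint edges of a $4$-clique. The relative boundary
leaves these edges unchanged, so we may split further by fixing them. Each
summand is then a packing complex, in which a cell of dimension $d$ is placed
in dimension $d-p$. It remains to apply Lemma~\ref{packing}.
\end{proof}

\begin{cor}
The algebra $Q(\Gamma)$ of a graph is Koszul in each of the following cases.

(a) No vertex is adjacent to all vertices of a path with four vertices. This
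holds if no two triangles share an edge, and also if no two triangles share
exactly one vertex.

(b) The vertices can be ordered so that each has at most two earlier
neighbours. This holds for outerplanar and series-parallel graphs.
\end{cor}

\begin{proof}
In case (a) there is no $K_5$, a $4$-clique shares no edge with other maximal
cliques, and a maximal triangle has at most one shared edge. So any order will
do. In case (b) there is no $K_4$, and each vertex is the last vertex of at
most one triangle. Order the triangles by their last vertices.
\end{proof}

\begin{nota}
``At most one edge'' in Theorem~\ref{rare} cannot be replaced by ``at most
two''. Join a new vertex to all vertices of two disjoint $4$-cycles. The clique
complex of this planar graph consists of two discs $Y_1,Y_2$ with a common
centre. Any two triangles meet, so $D_2([9])$ has dimension $3$. It contains
the $3$-sphere $\partial(Y_1\times Y_2)$. Hence $H_3(D_2([9]))\ne0$, and
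$Q(\Gamma)$ is not Koszul.
\end{nota}

\section{Complete graphs}

In this section $\Gamma=K_n$ and $\operatorname{char}k\ne2$. We write $N=|U|$.

\begin{lemma}\label{small}
(a) $\g_{p,U}=0$ if $N<2p$, and also if $N=2p\ge4$.

(b) If $N=2p+1$, the dimension $\gamma_p$ of $\g_{p,U}$ is at most $1$.

(c) If $N=8$ and $\operatorname{char}k=0$, then $\dim\g_{3,U}\le29$.
\end{lemma}

\begin{proof}
A Lie monomial in $\g_{p,U}$ involves $p$ disjoint edges and $N-2p$ vertices.
The generators of disjoint edges commute, which gives (a).

In (b), the space is spanned by the elements
$\ad u_{a_1b_1}\cdots\ad u_{a_pb_p}(u_c)$. By~\eqref{graphrel}, the operators
commute and $[u_{ab},u_c]$ is symmetric in $a,b,c$. So the element does not
change when $c$ is exchanged with any other index. Hence it is symmetric in all
indices, which proves (b). For $p\ge1$ we choose spanning elements $w_U$ such
that $w_U=v_U$ for $N=3$ and $w_{U\cup e}=[u_e,w_U]$ for each edge $e$ disjoint
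from $U$.

For (c), consider first a set $W$ of size $6$. The space $\g_{2,W}$ is spanned
by the elements $f(\sigma)=[v_\sigma,v_{W\setminus\sigma}]$ with
$|\sigma|=2,3$. Put $y_c=[u_c,w_{W\setminus c}]$. The Jacobi identity gives
$y_c=f(abc)+f(ab)$, that is,
$$
y_a+y_b+y_c-f(abc)=y_a+y_b+f(ab).
$$
It follows that both sides are independent of $a,b,c$. Since
$f(W\setminus\sigma)=-f(\sigma)$, their common value is
$\frac12\sum_{i\in W}y_i$. So the $y_i$ span $\g_{2,W}$, and for complementary
triples $\sigma,\tau$ in $W$ we have
\begin{equation}\label{six}
2[v_\sigma,v_\tau]=\sum_{i\in\sigma}y_i-\sum_{i\in\tau}y_i .
\end{equation}

Now let $N=8$. Put $A_i=[u_i,w_{U\setminus i}]$, and
$Y_\sigma=[v_\sigma,w_{U\setminus\sigma}]$ for each triple $\sigma$. If
$U=e\sqcup W$, the Jacobi identity gives $[u_e,y_i]=A_i-Y_{e\cup i}$ and
$[u_e,[v_\sigma,v_\tau]]=Y_\sigma-Y_\tau$. The space $\g_{3,U}$ is the sum of
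the spaces $[u_i,\g_{3,U\setminus i}]$ and $[u_e,\g_{2,U\setminus e}]$. So it
is spanned by the $A_i$ and $Y_\sigma$. By~\eqref{six}, for every decomposition
$U=e\sqcup\sigma\sqcup\tau$,
\begin{equation}\label{eight}
2(Y_\sigma-Y_\tau)
=\sum_{i\in\sigma}(A_i-Y_{e\cup i})-\sum_{i\in\tau}(A_i-Y_{e\cup i}).
\end{equation}
Thus the dual of $\g_{3,U}$ embeds in the $S_8$-module of scalar solutions
$(A,Y)\in k^8\oplus k^{56}$ of~\eqref{eight}. If $Y=0$, then $A$ is constant.

Take $U=[8]$. The module $k^{56}$ contains the irreducible Specht module
$S^{(5,3)}$, of dimension $28$. It is generated by the coefficient vector $Y^0$
of $(x_1-x_4)(x_2-x_5)(x_3-x_6)$, and it does not occur in $k^8$. If the
projection of the solution space to $k^{56}$ met it nontrivially, $(0,Y^0)$
would be a solution. But for $\sigma=123$, $\tau=456$, equation~\eqref{eight}
would then read $4=0$. So the solution space has dimension at most
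$1+(56-28)=29$.
\end{proof}

\begin{lemma}\label{betti}
Let $p\in\{2,3\}$, and let $p!$ be invertible in $k$. Then $\beta_d(p,U)=0$ for
$p<d<N-p$. The number $\beta_{N-p}(p,U)$ equals $1,0,1$ for $p=2$, $N=5,6,7$,
and equals $20,35$ for $p=3$, $N=7,8$.
\end{lemma}

\begin{proof}
The $p$-fold deleted product of a simplex with $N$ vertices has dimension $N-p$
and is $(N-p-1)$-connected~\cite{bss}. So the reduced homology of $D_p(U)$ lies
in dimension $N-p$. It is determined by
$$
\chi(D_p(U))=\sum_m(-1)^{m-p}\binom Nm S(m,p),
$$
where $S(m,p)$ are the Stirling numbers of the second kind. In the five listed
cases $\chi=0,1,0,21,-42$, so the top Betti numbers are $1,0,1,20,43$.

As $X_U$ is a simplex, $\beta_d(0,U)=\beta_d(1,U)=0$ for $d\ge2$. Hence the
filtration~\eqref{strata} shows, over any field and for $d\ge3$, that
\begin{equation}\label{bdry}
\beta_d(2,U)=\dim H_d(D_2(U)),\qquad
\dim H_d(D_3'(U))=\sum_{i\in U}\beta_d(2,U\setminus i).
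\end{equation}
This settles $p=2$ and gives $H_d(D'_3(U))=0$ for $3\le d<N-3$. The exact
sequence of the pair now gives the vanishing for $p=3$, and the top values
$20-7\cdot0=20$ and $43-8\cdot1=35$.
\end{proof}

\begin{theorem}\label{complete}
(a) If $\operatorname{char}k\ne2$, no graph containing $K_9$ has a Koszul
algebra $Q(\Gamma)$.

(b) If $\operatorname{char}k=0$ and $n\le8$, then $Q(K_n)$ is Koszul.

(c) If $\operatorname{char}k=3$, then $Q(K_7)$ is not Koszul.
\end{theorem}

\begin{proof}
We use Corollary~\ref{finite} throughout.

(a) Consider $\Lambda([9],4)$, which has degree $5$. By Lemma~\ref{small}(a),
it is spanned by products of $4-q$ edges with one element of $\g_{q,W}$,
$|W|=2q+1$. So its terms in homological degrees $5,4,3,2,1$ have dimensions
$$
945,\quad1260,\quad378\gamma_2,\quad36\gamma_3,\quad\gamma_4 .
$$
If the algebra were Koszul, we would have $\dim H_5\le945-1260+378+1=64$. We
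show that $\dim H_5\ge70$.

Let $e_S$ be dual to $u_S$. The dual of $H_5$ is spanned by the exterior
products $e_{S_1}\cdots e_{S_5}$ over the partitions of $[9]$ of type
$(2,2,2,2,1)$. The relations are the multiples of
$e_ae_{bc}+e_be_{ca}+e_ce_{ab}$. They are satisfied by
$\xi_S=\sum_{i\in S}\xi_i$ in the exterior algebra on $\xi_1,\dots,\xi_9$. So
$\dim H_5\ge\dim\Xi$, where $\Xi$ is the span of the corresponding products
$\xi_{S_1}\cdots\xi_{S_5}$.

The space $\Xi$ contains the product for every partition of $[9]$ into five
blocks. Indeed, a partition of any other type has a singleton $\{c\}$ and a
block $S$ with $|S|\ge3$. Take distinct $a,b\in S$ and put $W=S\cup c$. Then
$$
2\xi_c\xi_S=(\xi_{ac}+\xi_{bc}-\xi_{ab})\,\xi_W
=\xi_{ac}\xi_{W\setminus ac}+\xi_{bc}\xi_{W\setminus bc}
-\xi_{ab}\xi_{W\setminus ab},
$$
and we use induction on the number of singletons. In particular, $\Xi$ contains
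the $\binom84=70$ independent elements
$\xi_{i_1}\xi_{i_2}\xi_{i_3}\xi_{i_4}\xi_{[9]}$ with $i_1<\dots<i_4\le8$.

(b) For $p=1$ there is no homology off the diagonal, by Lemma~\ref{cells}. For
$p\ge4$, Lemma~\ref{small}(a) leaves only $p=4$, $N=8$, and the complex is then
concentrated on the diagonal. It remains to treat $p=2,3$.

Let $L_p\subset\Lambda^p\g_1$ be the $P$-submodule generated by the products of
$p$ disjoint edges. The ideal $\h=\bigoplus_{p\ge1}\g_p$ is the Lie algebra
generated by $\g_1$ with the relations $L_2$. Indeed, the semidirect product of
the latter algebra with $\g_0$ is generated by the $u_S$,
satisfies~\eqref{graphrel}, and maps onto $\g$. So $\h$ is quadratic with
respect to the excess. In excess $p\le3$, its only homology is therefore the
module $Z_p\subset\Lambda^p\g_1$ of cycles of homological degree $p$. Here
$Z_2=L_2$, and the sequence
\begin{equation}\label{z3}
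0\to Z_3\to\Lambda^3\g_1\xrightarrow{\ \delta\ }\g_1\otimes\g_2\to\g_3\to0
\end{equation}
is exact. The Hochschild--Serre spectral sequence gives
\begin{equation}\label{hs}
H_{p+t}(\Lambda(U,p))\cong\Tor^P_t(Z_p,k)_U .
\end{equation}

From now on we consider $P$-modules in squarefree multidegrees only. This is
legitimate, since the component of multidegree $U$ of a minimal free resolution
involves only multidegrees contained in $U$. By Lemmas~\ref{cells}
and~\ref{betti}, $\Tor_t^P(\Lambda^p\g_1,k)$ has weight $2p+t$ for every
$t\ge1$. In particular, the minimal relations of $\Lambda^p\g_1$ have weight
$2p+1$, so they involve only the generators of weight $2p$. Hence
$$
\Lambda^p\g_1=L_p\oplus F_p,
$$
where $F_p$ is free with $\beta_{N-p}(p,U)$ generators in each multidegree $U$
with $N>2p$. Moreover, $\Tor_t^P(L_p,k)$ has weight $2p+t$ for all $t\ge0$. If
$Z_p=L_p$, the homology~\eqref{hs} thus occurs only for $p+t=N-p$, which is the
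diagonal. So it remains to prove that $Z_3=L_3$. Clearly $L_3\subset Z_3$, and
we must show that $\delta$ is injective on $F_3$.

We have $\g_2\cong F_2$, so $\dim\g_{2,W}$ is $1$ for $|W|=5$ and $6$ for
$|W|=6$. Lemmas~\ref{small} and~\ref{betti} give the following dimensions in
multidegree $U$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
N&F_3&\g_1\otimes\g_2&\g_3\\ \hline
7&20&\binom72=21&\le1\\
8&8\cdot20+35=195&\binom83+6\binom82=224&\le29
\end{array}
$$
By~\eqref{z3}, the image of $\delta$ has dimension at least $20$ and $195$
respectively. This image is $\delta(F_3)$, so $\delta$ is injective on $F_3$.
We also see that $\gamma_2=\gamma_3=1$ in characteristic $0$.

(c) The presentation of $\g$ is defined over $\mathbb Z$, so the dimensions of
its components cannot drop in characteristic $3$. By Lemma~\ref{small}(b), we
still have $\gamma_2=\gamma_3=1$. Let $U=[7]$. The complex $\Lambda(U,3)$ has
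degree $4$, and its terms in homological degrees $4,3,2,1$ have dimensions
$105,105,21,1$. If $Q(K_7)$ were Koszul, we would have $\dim H_4=20$.

The top two terms form the complex of Lemma~\ref{cells}. As they have equal
dimensions, $\dim H_4=\beta_3(3,U)=\beta_4(3,U)$. The $4$-dimensional space
$D_3(U)$ is a free quotient of a $3$-connected complex by $S_3$. Hence its
Betti numbers in dimensions $0,1,2,3$ are those of the group $S_3$, namely
$1,0,0,1$ in characteristic $3$. Since $\chi(D_3(U))=21$, we get
$\dim H_4(D_3(U))=21$. Finally, $H_4(D_3'(U))=0$ by~\eqref{bdry} and the case
$p=2$ of Lemma~\ref{betti}. Thus $\beta_4(3,U)\ge21$, a contradiction.
\end{proof}

\end{document}
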